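\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\title[Sharp bounds for metrics suited to curves]{Sharp length bounds for hyperbolic metrics suited to closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a system of closed curves with $k$ double points on a surface of Euler characteristic $\chi<0$. We prove that the infimum of the hyperbolic length of $\gamma$ is at most
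$4k\arcsinh\sqrt{\sin(\frac{\pi}{2}\min\{|\chi|/k,1\})}$,
and we find all cases of equality. We also show that on every closed surface the best constant $C$ in a bound of the form $C\sqrt{|\chi|k}$ lies between $4.920$ and $4.951$. The previous upper bound was $4\sqrt2\approx5.657$. Finally, for a closed curve and any $\epsilon\le1$, a systole of at least $\epsilon$ can be imposed at an additive cost of $13\epsilon k$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected orientable surface of finite type whose Euler characteristic $\chi=\chi(S)$ is negative. Hyperbolic metrics on $S$ are complete and of finite area, with geodesic boundary and a cusp at each puncture. For a closed curve $\gamma$, let $k(\gamma)$ be its self-intersection number and $\ell_\rho(\gamma)$ its geodesic length in the metric $\rho$ (zero if $\gamma$ is homotopic into a cusp). Put
\[
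m(\gamma)=\inf_\rho\ell_\rho(\gamma).
\]
This is the \emph{inf invariant} of \cite{BM}. Aougab, Gaster, Patel and Sapir \cite[Thm.~1.4]{AGPS} proved that a curve with $k$ self-intersections has length at most $C(S)\sqrt k$ in some metric of systole at least $1/\sqrt k$. Their estimate for $C(S)$ is exponential in $|\chi|$.

The extremal behavior of $m$ is recorded by the functions
\begin{align*}
\overline m_k(S)&=\sup\{m(\gamma):k(\gamma)=k\},\text{ and}\\
M_k(S)&=\sup\{m(\gamma):k(\gamma)\le k\}.
\end{align*}
They grow at least like $\sqrt k$ by work of Basmajian \cite{Basmajian}. To our knowledge the best upper bound so far is
\begin{equation}\label{eq:AS}
M_k(S)\le4\sqrt{2|\chi|k},
\end{equation}
which Aougab and Souto \cite[Thm.~1.2]{AS} obtained from circle packings. With a lower bound of Gaster \cite{Gaster}, it places $\frac1k\sup_S\overline m_k(S)$ between $\frac13\log3$ and $4\sqrt2$ \cite[Cor.~1.3]{AS}.

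Our main result, Theorem \ref{thm:sharp}, replaces \eqref{eq:AS} by an inequality whose cases of equality can be listed. Theorems \ref{thm:large} and \ref{thm:example} treat the range in which $k$ is much larger than $|\chi|$. They have the following consequences.

\begin{cor}[Exact values and uniform growth]\label{cor:exact}
If $1\le k\le|\chi|$, then $\overline m_k(S)=4k\log(1+\sqrt2)$. For all $k\ge1$ this number equals $\sup_S\overline m_k(S)$. Moreover, for all $S$ and $k\ge1$,
\[
1.76\sqrt{k\min\{k,|\chi|\}}\le M_k(S)\le4.951\sqrt{k\min\{k,|\chi|\}}.
\]
\end{cor}

\begin{cor}[The asymptotic constant]\label{cor:limit}
The limit $c(S)=\lim_{k\to\infty}M_k(S)/\sqrt k$ exists, and it is the least constant such that $m(\gamma)\le c(S)\sqrt{k(\gamma)}$ for all closed curves $\gamma$. If $S$ is closed, then
\[
4.920\sqrt{|\chi|}<c(S)<4.951\sqrt{|\chi|}.
\]
\end{cor}

\noindent The two bounds differ by less than $0.7\%$. We do not determine $c(S)$ exactly.

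\subsection{A sharp inequality}
A \emph{curve system} is a finite collection of closed curves, none of them null-homotopic. Repetitions and proper powers are allowed. Its length is the sum of the lengths of its members, and $m$ and $k$ are defined as before. For $k,a>0$ set
\[
\Phi(k,a)=4k\arcsinh\sqrt{\sin\Big(\frac\pi2\min\Big\{\frac ak,1\Big\}\Big)}.
\]

\begin{theorem}\label{thm:sharp}
Let $\gamma$ be a curve system in general position on $S$, with $k\ge1$ double points. Then
\[
m(\gamma)\le\Phi(k,|\chi|).
\]
Equality holds if and only if one of the following holds:
\begin{enumerate}
\item[(i)] no component of $S\setminus\gamma$ is a disc;
\item[(ii)] $S$ is closed, and the components of $S\setminus\gamma$ are discs, all with the same number of corners.
\end{enumerate}
\end{theorem}

In particular, $m(\gamma)\le4k\log(1+\sqrt2)$ on every surface. Case (i) is realized by a single curve whenever $k\le|\chi|$. Case (ii) is realized by a curve system whenever $S$ is closed and $k-|\chi|$ is a positive divisor of $4k$, by \cite{EEK}. In genus $g\ge3$ it is realized by a single curve with $k=2g-1$, namely a filling curve with connected complement \cite{Arettines,GWW}.

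The minimizing metric for a system as in (ii) was identified by Girondo, Gonz\'alez-Diez and Hidalgo \cite{GGH}. The new assertion is that no other system with $k$ double points has a larger infimum. To prove it, we realize the square complex dual to $\gamma$ by regular hyperbolic squares of total area $2\pi|\chi|$. We then show that uniformizing this cone surface cannot lengthen $\gamma$. Dual complexes were used to bound $m(\gamma)$ from below in \cite{Gaster}, and comparing conformal metrics of equal area is an idea familiar from Katok's work \cite{Katok}.

\subsection{Curves with many self-intersections}
For fixed $S$ there are two natural guesses for $c(S)/\sqrt{|\chi|}$. One is $\sqrt{8\pi}\approx5.013$, since $\Phi(k,|\chi|)\sim\sqrt{8\pi|\chi|k}$ as $k\to\infty$. The other is $\pi\sqrt2\approx4.443$, the value given by long random geodesics, which approximate a Liouville current \cite{Bonahon}. The next two theorems show that both guesses are wrong.

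\begin{theorem}\label{thm:large}
Every curve system $\gamma$ on $S$ satisfies
\[
m(\gamma)\le\sqrt{\tfrac{39}{5}\,\pi\,|\chi|\,k(\gamma)}.
\]
\end{theorem}

\begin{theorem}\label{thm:example}
If $S$ is closed, then it carries a curve system $\gamma$ with
\[
k(\gamma)\le65|\chi|\qquad\text{and}\qquad m(\gamma)=20|\chi|\arccosh\frac{3+\sqrt5}{\sqrt2}.
\]
\end{theorem}

Here $\sqrt{39\pi/5}=4.9501\ldots$, while $\frac{20}{\sqrt{65}}\arccosh\frac{3+\sqrt5}{\sqrt2}=4.9201\ldots$. The proof of Theorem \ref{thm:large} is a positivity argument for the crossing angles of $\gamma$ in its minimizing metric. It is in the spirit of linear programming bounds for packings \cite{CE}.

\subsection{Control of the systole}
The bound \eqref{eq:AS} comes with a systole estimate that is exponentially small in $\sqrt k$ \cite[Cor.~4.1]{AS}. Basmajian, Mondal and Parlier \cite[\S3]{BMP} achieve systole $1/(5k)$ while multiplying $m(\gamma)$ by a constant depending on $S$. We show that a thick metric can be had at an additive cost that does not depend on $S$. Here $\sys(\rho)$ is the length of the shortest closed geodesic of $\rho$.

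\begin{theorem}\label{thm:thick}
Let $\gamma$ be a closed curve on $S$ with $k\ge1$ self-intersections, and let $0<\epsilon\le1$. There is a hyperbolic metric $\rho$ on $S$ with
\[
\sys(\rho)\ge\epsilon\qquad\text{and}\qquad\ell_\rho(\gamma)\le m(\gamma)+13\epsilon k.
\]
\end{theorem}

The order $\epsilon k$ cannot be improved, as the $(k+1)$-st power of a simple closed geodesic shows. Taking $\epsilon=1/\sqrt k$ and applying Theorem \ref{thm:large}, we recover the full statement of \cite[Thm.~1.4]{AGPS} with a constant of the optimal order in $|\chi|$.

\begin{cor}\label{cor:AGPS}
A closed curve on $S$ with $k\ge1$ self-intersections has length at most $(4.951\sqrt{|\chi|}+13)\sqrt k$ in some hyperbolic metric of systole at least $1/\sqrt k$.
\end{cor}

Section \ref{sec:prelim} collects standard facts about length functions. Theorems \ref{thm:sharp} and \ref{thm:large} are proved in Sections \ref{sec:sharp} and \ref{sec:large}. Section \ref{sec:lower} contains the lower bounds and the proofs of Corollaries \ref{cor:exact} and \ref{cor:limit}. Section \ref{sec:thick} proves Theorem \ref{thm:thick} and ends with some questions.

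\section{Infima of length functions}\label{sec:prelim}

Let $k^*(\gamma)$ be the number of unordered pairs of parameter values at which the geodesic representative of a curve system $\gamma$ crosses itself transversally. These pairs correspond to orbits of pairs of lifts with linked endpoints. So $k^*(\gamma)$ does not depend on the metric, and $k^*(\gamma)\le k(\gamma)$. Equality holds for a primitive closed curve. On a closed surface, $2k^*(\gamma)$ is the value $i(\gamma,\gamma)$ of Bonahon's intersection form \cite{Bonahon}.

\subsection{Passing to a subsurface}
Let $\Sigma\subset S$ be a compact subsurface, possibly disconnected, with no null-homotopic boundary component. Write $\Sigma^\circ$ for the interior of the union of its components that are not annuli, regarded as a punctured surface. If $\gamma\subset\Sigma$, write $\gamma^\circ$ for the part of $\gamma$ in $\Sigma^\circ$.

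\begin{lem}\label{lem:sub}
The infimum $m(\gamma)$ taken on $S$ equals the infimum $m(\gamma^\circ)$ taken on $\Sigma^\circ$.
\end{lem}

\begin{proof}
Fix a metric on $\Sigma^\circ$ and a pants decomposition of $S$ containing the non-peripheral classes of $\partial\Sigma$. Keep the Fenchel--Nielsen coordinates interior to $\Sigma^\circ$, and let the lengths of the curves of $\partial\Sigma$ tend to zero. The holonomy of each component of $\Sigma^\circ$ converges to the given one, and the lengths of curves in annular components tend to zero. Hence $m(\gamma)\le m(\gamma^\circ)$.

Conversely, fix a metric on $S$, extended by funnels along the boundary. Consider the cover corresponding to a component of $\Sigma^\circ$. Attaching a punctured disc to each of its funnel ends embeds it holomorphically, by a homotopy equivalence, in a punctured Riemann surface. By the Schwarz--Pick lemma this embedding does not increase hyperbolic lengths. Hence $m(\gamma^\circ)\le m(\gamma)$.
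\end{proof}

In particular, $m(\gamma)$ is unchanged if boundary components of $S$ are replaced by punctures. We therefore assume $\partial S=\emptyset$ until Section \ref{sec:thick}.

\subsection{Minimizing metrics}
The tangent space to Teichm\"uller space at $\rho$ consists of the tensors $\operatorname{Re}q$, with $q$ an integrable holomorphic quadratic differential. The derivative of the length of a geodesic system $\gamma$ in that direction is $\frac12\int_\gamma\operatorname{Re}q(\dot\gamma,\dot\gamma)\,ds$. Thus $\rho$ is a critical point of the length of $\gamma$ if and only if
\begin{equation}\label{eq:critical}
\int_\gamma q(\dot\gamma,\dot\gamma)\,ds=0\quad\text{for all such }q.
\end{equation}
A critical point is a global minimum. Indeed, any two points are joined by a Weil--Petersson geodesic, and length functions are convex along such geodesics \cite{Wolpert}. If $S$ is closed and $\gamma$ fills, then the length of $\gamma$ is a proper function, so a minimum exists \cite{Kerckhoff}.

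For $5\le p\le\infty$, let $\Delta_p$ be the group of orientation-preserving symmetries of the regular tiling of $\HH^2$ by squares of angle $2\pi/p$. It is the $(2,4,p)$ triangle group. The following symmetry principle is known; compare \cite{GGH}.

\begin{lem}\label{lem:triangle}
Let $(S,\rho)=\HH^2/\Lambda$ with $\Lambda$ of finite index in $\Delta_p$. Let $\gamma$ be a system of closed geodesics whose preimage in $\HH^2$, counted with multiplicity, is $\Delta_p$-invariant. Then $m(\gamma)=\ell_\rho(\gamma)$.
\end{lem}

\begin{proof}
Metrics on $S$ pull back to finite covers, so we may assume that $\Lambda$ is normal in $\Delta_p$. The integral in \eqref{eq:critical} does not change when $q$ is averaged over $\Delta_p/\Lambda$. The average descends to a quadratic differential on the sphere with at most three poles, all simple. It therefore vanishes, and $\rho$ is a critical point.
\end{proof}

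\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The function $x\mapsto\arcsinh\sqrt{\sin(\pi x/2)}$ is increasing and strictly concave on $[0,1]$, and it vanishes at $0$. It follows that $\Phi(k,a)$ is nondecreasing in $a$ and strictly increasing in $k$. The main step is the following statement about graphs.

\begin{prop}\label{prop:graph}
Let $\Sigma$ be a possibly disconnected finite-type surface without boundary, all of whose components have negative Euler characteristic. Let $\Gamma\subset\Sigma$ be a $4$-valent graph with $k$ vertices whose complementary regions are discs and once-punctured discs. Put $a=|\chi(\Sigma)|$. Then there is a hyperbolic metric on $\Sigma$ in which $\Gamma$ has length at most $\Phi(k,a)$.

If some region is a disc, the inequality can be made strict unless $\Sigma$ is closed and all regions have the same number of corners.
\end{prop}

\subsection{The cone surface}
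The number of disc regions is $k-a$, so $a\le k$. Let $Q$ be the regular hyperbolic square of area $2\pi a/k$. Its angle is $\alpha=\frac\pi2(1-\frac ak)$, and it is ideal when $a=k$. Let $b$ be the distance from its center to a side. The two midlines cut $Q$ into four quadrilaterals with three right angles, and the standard formula for these gives
\[
\sinh^2b=\cos\alpha=\sin\frac{\pi a}{2k}.
\]

Place a copy of $Q$ at each vertex of $\Gamma$, with the four half-edges running along the midlines. Glue the sides, midpoint to midpoint, as the edges of $\Gamma$ prescribe. Call the resulting metric $\sigma$. In it, $\Gamma$ has length $4kb=\Phi(k,a)$.

If $a=k$, then $\sigma$ is a complete hyperbolic metric on $\Sigma$, and the proposition holds. So suppose $a<k$. Then the glued surface $Z$ is a closed cone surface of area $2\pi a$. It has one cone point in each region of $\Gamma$, and the cone angle in a region with $p$ corners is $p\alpha$. Let $V$ be the set of these points. We identify $\Sigma$ with $Z$ minus the points of $V$ lying in punctured regions. Until the end of the proof, $\Delta$, $dA$ and $ds$ refer to $\sigma$.

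In each region, let $r$ be the distance to its cone point and put
\[
h=\cosh r.
\]
By the symmetry of $Q$, the function $h$ is continuous across $\Gamma$. Inside a region, away from the cone point, it satisfies $\Delta h=2h$.

Let $\tau$ be half the side length of $Q$. Each side of a region is a geodesic segment at distance $\tau$ from the cone point. Use Fermi coordinates $(s,y)$ along this side, with $s=0$ at the foot of the perpendicular and $y$ increasing outward. Then
\[
h=\cosh\tau\cosh s\cosh y+\sinh\tau\sinh y.
\]
So the outward normal derivative of $h$ equals the \emph{constant} $\sinh\tau$ along the whole boundary of every region.

Let $\psi_\delta$ be a cutoff function of $r/\delta$ that vanishes for $r\le\delta/2$ and equals $1$ for $r\ge\delta$. Since $h-1=O(r^2)$, the function $\Delta(\psi_\delta(h-1))-2\psi_\delta h$ is bounded on $\{r\le\delta\}$, uniformly for small $\delta$. Let $u$ be smooth on $Z\setminus V$. Apply Green's formula in each region and sum. The terms containing the normal derivative of $u$ cancel, and we obtain
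\begin{equation}\label{eq:green}
2\sinh\tau\int_\Gamma u\,ds=\int_Z\psi_\delta\big(2hu-(h-1)\Delta u\big)\,dA+O\Big(\int_{r\le\delta}|u|\,dA\Big).
\end{equation}
Taking $u=1$ and letting $\delta\to0$ gives
\begin{equation}\label{eq:inth}
\int_Zh\,dA=\sinh\tau\cdot\Phi(k,a).
\end{equation}

\subsection{Uniformizing the cone surface}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
The metric $\sigma$ makes $Z$ a Riemann surface. Let $\rho=w^2\sigma$ be the complete hyperbolic metric on $\Sigma\subset Z$ in this conformal class. The function $w$ is smooth and positive on $Z\setminus V$. Both metrics have area $2\pi a$, so $\int_Zw^2\,dA=\int_ZdA$. In particular $w$ is integrable, and
\begin{equation}\label{eq:area}
2\int_Z(w-1)\,dA=-\int_Z(w-1)^2\,dA.
\end{equation}

Both metrics have curvature $-1$ on $Z\setminus V$, which means that $\Delta\log w=w^2-1$. Therefore
\[
\Delta w=w\,\Delta\log w+\frac{|\nabla w|^2}{w}\ge w^3-w.
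\]
Since $h\ge1$ and $3w-w^3=2-(w-1)^2(w+2)\le2$, we get
\[
2hw-(h-1)\Delta w\le2w+(h-1)(3w-w^3)\le2h+2(w-1).
\]
Insert this in \eqref{eq:green} with $u=w$, and let $\delta\to0$. By \eqref{eq:inth} and \eqref{eq:area},
\[
\int_\Gamma w\,ds\le\Phi(k,a)-\frac1{2\sinh\tau}\int_Z(w-1)^2\,dA.
\]
The left side is the $\rho$-length of $\Gamma$, so the bound follows.

The bound is strict unless $w\equiv1$. In that case $\Sigma$ has no punctures, because $\rho$ is complete. All cone angles equal $2\pi$, because $\rho$ is smooth. Hence every region has $2\pi/\alpha$ corners.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Sigma$ be the union of a regular neighborhood of $\gamma$ with all complementary discs. No member of $\gamma$ is null-homotopic, so no component of $\partial\Sigma$ bounds a disc. Hence $a=|\chi(\Sigma^\circ)|\le|\chi|$.

If $\Sigma^\circ$ is empty, then $m(\gamma)=0$. Otherwise the image of $\gamma^\circ$ is a graph as in Proposition \ref{prop:graph}, with $k'\le k$ vertices. By Lemma \ref{lem:sub},
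\[
m(\gamma)=m(\gamma^\circ)\le\Phi(k',a)\le\Phi(k,|\chi|).
\]

Suppose that equality holds and that (i) fails. Then $k'=k$, so the annular components of $\Sigma$ contain no double points. Every disc region therefore lies in $\Sigma^\circ$. By Proposition \ref{prop:graph}, $\Sigma^\circ$ is closed and its regions have equally many corners. So $\Sigma^\circ=S$ and (ii) holds.

Conversely, in case (i) we have $k'=a=k\le|\chi|$, and $\sigma$ is a hyperbolic metric on $\Sigma^\circ$ tiled by ideal squares. In case (ii), with $p$ corners per region, we have $|\chi|=k-4k/p$. Then $\alpha=2\pi/p$, and $\sigma$ is a smooth hyperbolic metric on $S$. In both cases $\gamma^\circ$ is geodesic and lifts to the union of all midlines of the tiling of $\HH^2$. Lemma \ref{lem:triangle}, applied to each component of $\Sigma^\circ$, gives $m(\gamma)=4kb=\Phi(k,|\chi|)$.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

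Most of the work is in the following estimate.

\begin{prop}\label{prop:critical}
Let $(S,\rho)$ be closed, and let $\gamma$ be a system of closed geodesics satisfying \eqref{eq:critical}. Then $\ell_\rho(\gamma)^2\le\frac{39}5\pi|\chi|\,k^*(\gamma)$.
\end{prop}

We evaluate one quantity in two ways, spectrally and as a sum over the crossings of $\gamma$. It is built from the trigonometric polynomial
\begin{equation}\label{eq:G}
G(\theta)=140-145\cos2\theta-4\cos4\theta+9\cos6\theta.
\end{equation}

\begin{lem}\label{lem:G}
We have $G(0)=G(\pi)=0$, and $G(\theta)\le273\sin\theta$ for $0\le\theta\le\pi$.
\end{lem}

\begin{proof}
With $y=\sin\theta$ we have $G=16y\,P(y)$, where $P(y)=y(10+25y^2-18y^4)$. The maximum of $P$ on $[0,1]$ occurs where $18y^4=15y^2+2$, that is, at $y^2=(15+\sqrt{369})/36<0.95027$. There
\[
P(y)=y(8+10y^2)<0.97482\cdot17.5027<\tfrac{273}{16}.\qedhere
\]
\end{proof}

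\subsection{The spectral side}
We use the standard raising and lowering operators on the unit tangent bundle; see \cite[\S3]{GK}. Let $\cH_n$ be the space of smooth functions $u$ on $T^1S$ with $u(e^{i\vartheta}v)=e^{in\vartheta}u(v)$. These are the sections of the $n$-th power of the canonical bundle. We give $\cH_n$ the inner product $\int_Su\overline{u'}\,dA$. We need the following facts.
\begin{itemize}
\item The generator of the geodesic flow is $\eta_++\eta_-$, where $\eta_\pm\colon\cH_n\to\cH_{n\pm1}$ and $\eta_+^*=-\eta_-$.
\item The Casimir operator $\Omega$ commutes with $\eta_\pm$. On $\cH_n$ it is given by
\begin{equation}\label{eq:casimir}
\Omega=-4\eta_-\eta_+-n(n+1)=-4\eta_+\eta_--n(n-1)=\nabla^*\nabla-n^2.
\end{equation}
\item The kernel of $\eta_-$ on $\cH_2$ consists of the functions $v\mapsto q(v,v)$ with $q$ a holomorphic quadratic differential.
\end{itemize}

For $\lambda\in\R$, let $E_n(\lambda)\subset\cH_n$ be the $\lambda$-eigenspace of $\Omega$. It is finite-dimensional and may be zero. Orient the members of $\gamma$ and put $I(u)=\int_\gamma u(\dot\gamma)\,ds$. Let $f_n\in E_n(\lambda)$ be the vector with $I(u)=\langle u,f_n\rangle$ for all $u\in E_n(\lambda)$. Define
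\[
a_j=a_j(\lambda)=\|f_{2j}\|^2,\qquad B(\lambda)=140a_0-145a_1-4a_2+9a_3.
\]

\begin{lem}\label{lem:spectral}
We have $B(\lambda)\ge0$ for every $\lambda$, and $B(0)=140\,\ell_\rho(\gamma)^2/(2\pi|\chi|)$.
\end{lem}

\begin{proof}
Since $\gamma$ consists of closed orbits of the geodesic flow, $I(\eta_+u+\eta_-u)=0$ for all $u$. Letting $u$ range over $E_{2j+1}(\lambda)$ gives $\eta_-f_{2j+2}=-\eta_+f_{2j}$. Take norms and use \eqref{eq:casimir}. For $j=0,1,2$ this yields
\begin{equation}\label{eq:rec}
\begin{gathered}
\lambda a_0=(\lambda+2)a_1,\qquad(\lambda+6)a_1=(\lambda+12)a_2,\\
(\lambda+20)a_2=(\lambda+30)a_3.
\end{gathered}
\end{equation}

If $\lambda>0$, then $a_0\ge a_1\ge a_2$, and
\begin{align*}
B(\lambda)&=140(a_0-a_1)-5(a_1-a_2)-9(a_2-a_3)\\
&=\frac{280a_0}{\lambda+2}-\frac{30a_1}{\lambda+12}-\frac{90a_2}{\lambda+30}\ge0.
\end{align*}

If $\lambda=0$, then $a_1=a_2=a_3=0$ by \eqref{eq:rec}. The space $E_0(0)$ consists of the constants, so $a_0=\ell_\rho(\gamma)^2/(2\pi|\chi|)$.

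If $\lambda<0$, then $a_0=0$, because $\Omega\ge0$ on $\cH_0$. We claim that $a_1=0$ as well. For $\lambda\ne-2$ this follows from \eqref{eq:rec}. For $\lambda=-2$, equation \eqref{eq:casimir} shows that $E_2(-2)$ is the kernel of $\eta_-$, and the claim is the hypothesis \eqref{eq:critical}. Now if $\lambda\ne-12$, then $a_2=0$ and $B(\lambda)=9a_3\ge0$. If $\lambda=-12$, then $8a_2=18a_3$ and $B(\lambda)=0$.
\end{proof}

\subsection{The geometric side}

\begin{lem}\label{lem:heat}
Let $\theta_1,\dots,\theta_{k^*}\in(0,\pi)$ be the crossing angles of $\gamma$. Then
\[
\lim_{t\to0^+}\sum_\lambda e^{-t\lambda}B(\lambda)=2\sum_{i=1}^{k^*}\frac{G(\theta_i)}{\sin\theta_i}.
\]
\end{lem}

\begin{proof}
Let $K^n_t(v,v')$ be the kernel of $e^{-t\Omega}=e^{tn^2}e^{-t\nabla^*\nabla}$ on $\cH_n$. Expanding it in eigenfunctions gives
\[
\sum_\lambda e^{-t\lambda}a_j(\lambda)=\iint K^{2j}_t(\dot\gamma(s),\dot\gamma(s'))\,ds\,ds'.
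\]
Let $d$ be the distance between the base points of $v$ and $v'$, and fix $d_0>0$ smaller than the injectivity radius. For $d\le d_0$, let $\vartheta$ be the angle from the parallel transport of $v'$ to $v$. The short-time expansion of the heat kernel \cite[Thms.~2.26 and 2.30]{BGV} gives, uniformly,
\[
K^n_t(v,v')=\frac{e^{-d^2/4t}}{4\pi t}\big(e^{in\vartheta}+O(d^2+t)\big)+O(t)\qquad(d\le d_0),
\]
and $K^n_t(v,v')=O(t)$ for $d\ge d_0$. The error terms are $O(e^{-d^2/8t}+t)$. Their integrals tend to zero by dominated convergence, since $d>0$ for almost every $(s,s')$. Taking real parts, we find
\[
\sum_\lambda e^{-t\lambda}B(\lambda)=\iint_{d\le d_0}\frac{e^{-d^2/4t}}{4\pi t}\,G(\vartheta)\,ds\,ds'+o(1).
\]

Only a neighborhood of the set $\{(s,s'):\gamma(s)=\gamma(s')\}$ contributes to the limit. This set consists of finitely many circles, along which the two branches coincide, and of $2k^*$ isolated points. Near the circles, $\vartheta\in\{0,\pi\}$ and the integrand vanishes identically.

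Near an isolated point with crossing angle $\theta$, center the parameters there. Then $d^2=(1+o(1))(s^2+s'^2-2ss'\cos\theta)$. This quadratic form has determinant $\sin^2\theta$, so the contribution of the point tends to $G(\theta)/\sin\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
By Lemmas \ref{lem:spectral}, \ref{lem:heat} and \ref{lem:G},
\[
\frac{140\,\ell_\rho(\gamma)^2}{2\pi|\chi|}=B(0)\le\lim_{t\to0^+}\sum_\lambda e^{-t\lambda}B(\lambda)\le546\,k^*(\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Suppose first that $S$ is closed. Let $\gamma_n$ consist of $n$ copies of $\gamma$ together with a fixed filling curve. Its length attains a minimum, and there \eqref{eq:critical} holds. Hence
\[
n^2m(\gamma)^2\le m(\gamma_n)^2\le\tfrac{39}5\pi|\chi|\big(n^2k^*(\gamma)+O(n)\big).
\]
Divide by $n^2$ and let $n\to\infty$.

If $S$ has punctures, double a compact core of $S$ along its boundary. The result is a closed surface of Euler characteristic $2\chi$. The union of $\gamma$ and its mirror image has at most $2k(\gamma)$ self-intersections, and its infimum is $2m(\gamma)$ by Lemma \ref{lem:sub}. So the closed case gives the claim.
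\end{proof}

\section{Curves that are long in every metric}\label{sec:lower}

We use the following theorem of Edmonds, Ewing and Kulkarni \cite{EEK}. Let $S$ be closed, and suppose that positive integers satisfy $pF=2E=qV$ and $V-E+F=\chi$. Then $S$ has a cell decomposition into $F$ polygons with $p$ sides in which every vertex has valence $q$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $p=4$, $q=5$ and $(V,E,F)=(4|\chi|,10|\chi|,5|\chi|)$. This gives a hyperbolic metric $\rho$ on $S$ tiled by $5|\chi|$ regular squares of angle $2\pi/5$. In the Euclidean plane, consider the lines
\[
2x-3y\in\tfrac12+\Z\qquad\text{and}\qquad3x+2y\in\tfrac12+\Z.
\]
They avoid $\Z^2$, and the pattern they form is invariant under all orientation-preserving symmetries of the unit square grid.

Identify each tile of $S$ with $[0,1]^2$, respecting orientation and symmetries, and draw this pattern in it. The segments match across the sides and form a collection $\gamma$ of closed curves. The set of its lifts to $\HH^2$ is $\Delta_5$-invariant. The crossings of the planar pattern form a translate of a lattice of covolume $1/13$. Hence $\gamma$ has $13\cdot5|\chi|=65|\chi|$ double points.

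Each line passes alternately through centers of squares and midpoints of sides. These points cut it into segments, each equivalent to the segment from $O=(\frac12,\frac12)$ to $O'=(2,\frac32)$. Every segment has one endpoint at a center, and four segments meet at each center. So $\gamma$ consists of $20|\chi|$ segments.

Consider a lift of a member of $\gamma$ to $\HH^2$. The half-turn about any of its division points belongs to $\Delta_5$ and reverses the lift. The division points are therefore equally spaced along a hyperbolic geodesic, at some spacing $d$. It follows that $\ell_\rho(\gamma)=20|\chi|d$.

To compute $d$, note that $OO'$ is homotopic in $\R^2\setminus\Z^2$ to the path
\[
(\tfrac12,\tfrac12)\to(\tfrac32,\tfrac12)\to(\tfrac32,\tfrac32)\to(2,\tfrac32).
\]
In $\HH^2$ this path consists of geodesic segments of lengths $2b$, $2b$ and $b$, with one left and one right turn through a right angle. Here $\sinh^2b=\cos(2\pi/5)$. Writing $\varphi=(1+\sqrt5)/2$, we have $\cosh2b=\varphi$ and $\cosh b=\varphi/\sqrt2$. The distance formula in Fermi coordinates along the middle segment gives
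\[
\cosh d=\cosh^22b\,\cosh b+\sinh2b\,\sinh b=\frac\varphi{\sqrt2}(\varphi^2+\varphi-1)=\frac{3+\sqrt5}{\sqrt2}.
\]
In particular $d>0$, so no member of $\gamma$ is null-homotopic. Finally, $m(\gamma)=\ell_\rho(\gamma)$ by Lemma \ref{lem:triangle}.
\end{proof}

In the next two proofs we use that $m(\gamma^n)=n\,m(\gamma)$ and $k(\gamma^n)\le n^2k(\gamma)+n-1$ for a closed curve $\gamma$. The second relation is seen by splicing $n$ parallel copies of $\gamma$.

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The upper bounds follow from Theorems \ref{thm:sharp} and \ref{thm:large}.

Let $1\le a\le|\chi|$, and take a planar closed curve with $a$ double points. Its regular neighborhood is a sphere with $a+2$ holes, which embeds in $S$ with no complementary disc. The image curve $\gamma$ is essential, since it traces a reduced cycle in a spine of this subsurface. By case (i) of Theorem \ref{thm:sharp}, $m(\gamma)=\Phi(a,|\chi|)=4a\log(1+\sqrt2)$. Since $\Phi$ is strictly increasing in its first argument, the same theorem forces $k(\gamma)=a$. This proves the exact values.

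For general $k$, take $a=\min\{k,|\chi|\}$. Let $n\ge1$ be maximal with $n^2a+n-1\le k$. Then $k\le(n+1)^2a+n-1\le4n^2a$. Hence
\[
M_k(S)\ge m(\gamma^n)\ge2\log(1+\sqrt2)\sqrt{ak}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Let $c$ be the supremum of $m(\gamma)/\sqrt{k(\gamma)}$ over non-simple closed curves. By Theorem \ref{thm:large}, $c<4.951\sqrt{|\chi|}$. Simple curves have $m=0$, so $M_k(S)\le c\sqrt k$. The powers of any non-simple $\gamma$ show that $\liminf M_k(S)/\sqrt k\ge m(\gamma)/\sqrt{k(\gamma)}$. So the limit exists and equals $c$.

Now let $S$ be closed. We use the following facts about geodesic currents \cite{Bonahon}. The intersection form is continuous, and the space of projective currents is compact. Multiples of primitive closed curves are dense. Each $\ell_\rho$ is the intersection with a Liouville current.

Let $\gamma$ be the system of Theorem \ref{thm:example}, let $\beta$ be a filling curve, and put $\mu=\gamma+t\beta$ with $t>0$. Choose multiples $\mu_j$ of primitive closed curves with $\mu_j\to\mu$. Since $\mu$ fills, $i(\mu_j,\nu)/i(\mu,\nu)\to1$ uniformly over nonzero currents $\nu$. Hence $m(\mu_j)\to m(\mu)\ge m(\gamma)$. Letting $j\to\infty$ in $m(\mu_j)\le c\sqrt{i(\mu_j,\mu_j)/2}$, and then $t\to0$, we obtain $m(\gamma)\le c\sqrt{65|\chi|}$. Theorem \ref{thm:example} now gives $c>4.920\sqrt{|\chi|}$.
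\end{proof}

\section{Proof of Theorem \ref{thm:thick}}\label{sec:thick}

We allow $S$ to have boundary again. Let $\sigma$ be a complete finite-area hyperbolic metric on the interior of $S$. By Lemma \ref{lem:sub}, we may take $\ell_\sigma(\gamma)$ as close to $m(\gamma)$ as we wish.

As in \cite{AGPS} and \cite{BMP}, we will bound the winding of $\gamma$ in thin collars by its self-intersections. To keep the constants universal, we alter the metric only inside the collars and then uniformize.

\subsection{Widening the collars}
Call a primitive closed geodesic of $\sigma$ \emph{short} if its length $l$ is less than $\epsilon$. By the collar lemma \cite[Ch.~4]{Buser}, short geodesics are simple. Each side of one carries a half-collar
\[
\sigma=\frac{dx^2}{x^2-l^2}+x^2d\theta^2,\qquad l\le x\le2,\quad\theta\in\R/\Z,
\]
where $x=l\cosh r$ and $r$ is the distance to the geodesic. Each cusp has a neighborhood $0<x\le2$ of the same form, with $l=0$. All these collars and cusp neighborhoods have disjoint interiors.

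We modify the half-collars of the short geodesics, and the cusps that correspond to components of $\partial S$. In each, choose a smooth function $F$ with $F=\epsilon^2$ on $[0,2]$, $F=l^2$ near $4$, and $-\epsilon^2\le F'\le0$. Replace the half-collar or cusp by
\[
\hat\sigma=\frac{dx^2}{x^2-F(x^2)}+x^2d\theta^2,\qquad\epsilon\le x\le2.
\]
The curvature of $\hat\sigma$ is $-1+F'(x^2)$. The part $x\le\sqrt2$ is a hyperbolic half-collar whose \emph{core} $x=\epsilon$ is a geodesic of length $\epsilon$.

Glue the two new halves of each collar along their cores, with a twist to be chosen below. We obtain a complete metric $\hat\sigma$ on $S$ with geodesic boundary and curvature in $[-1-\epsilon^2,-1]$.

Let $\rho$ be the hyperbolic metric conformal to $\hat\sigma$, found by doubling if $\partial S\ne\emptyset$. We apply the Ahlfors--Yau Schwarz lemma \cite{Yau} to the identity map in both directions. It states that a holomorphic map from a complete surface of curvature at least $-A$ to a surface of curvature at most $-A'<0$ expands the metric tensor by a factor of at most $A/A'$. Thus
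\begin{equation}\label{eq:schwarz}
\hat\sigma\le\rho\le(1+\epsilon^2)\hat\sigma.
\end{equation}

\begin{lem}\label{lem:sys}
For any choice of twists, $\sys(\rho)\ge\epsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:schwarz}, it suffices to show that a loop $c$ which is not homotopic to a point or into a cusp of $\rho$ has $\hat\sigma$-length at least $\epsilon$. If $c$ lies in a new collar, this holds because $\hat\sigma\ge\epsilon^2d\theta^2$ there. If $c$ meets a core and leaves its collar, then its length is at least $2\int_1^2dx/x>1$.

Otherwise $c$ misses all cores. It may then be viewed in the old surface, outside the modified sets $\{x\le\epsilon\}$, where $\sigma\le\hat\sigma$. Suppose that its $\sigma$-length is less than $\epsilon$. Then $c$ is homotopic to a power of a short geodesic or into a modified cusp. Its closed lift to the corresponding annular cover stays in $\{x\ge\epsilon\}$, where $\sigma\ge\epsilon^2d\theta^2$. This is a contradiction.
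\end{proof}

\subsection{Estimating the length}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
Suppose first that $\gamma$ is homotopic into a collar or a cusp. Then it is the $(k+1)$-st power of a simple curve, and \eqref{eq:schwarz} gives $\ell_\rho(\gamma)\le\sqrt2\,\epsilon(k+1)\le13\epsilon k$.

Otherwise, realize $\gamma$ as a $\sigma$-geodesic. Call its maximal subarcs in the modified sets $\{x\le\sqrt2\}$ \emph{deep}. Each deep arc continues at both ends from $x=\sqrt2$ to $x=2$, and these continuations do not overlap. So the number $n$ of deep arcs satisfies
\[
n\le\ell_\sigma(\gamma)/\log2.
\]
We leave the rest of $\gamma$ unchanged in the coordinates $(x,\theta)$. On that part,
\[
\hat\sigma\le\frac2{2-\epsilon^2}\,\sigma\le(1+\epsilon^2)\sigma.
\]
For a deep arc, let $L$ be its $\sigma$-length and $t\in\R$ the total change of $\theta$ along it. There are two kinds of deep arc.

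\emph{Arcs that return to the same side.} Here $\sinh(L/2)=\sqrt2\sinh(l|t|/2)/l\ge|t|/\sqrt2$, with the evident meaning when $l=0$. The $\hat\sigma$-geodesic arc with the same endpoints and the same $t$ has length $L'$, where
\[
\sinh\frac{L'}2=\frac{\sqrt2}\epsilon\sinh\frac{\epsilon|t|}2\le e^{\epsilon|t|/2}\sinh\frac L2\le\sinh\frac{L+\epsilon|t|}2.
\]
So $L'\le L+\epsilon|t|$.

The original arc is symmetric about its midpoint. At two symmetric points the values of $x$ agree, and the difference of the values of $\theta$ runs continuously from $0$ to $t$. Each nonzero integer value gives a self-crossing. Hence $|t|$ is at most one more than the number of self-crossings of the arc.

\emph{Arcs that cross a short geodesic.} Orient the crossing arcs of a given collar in the same direction, and let their changes in $\theta$ be $t_1,t_2,\dots$. Choose the twist and the marking of the new collar so that these become $t_j-t_1$. Replace the $j$-th arc by a path that runs radially to the core, along the core, and radially out. Its length is
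\[
2\arccosh(\sqrt2/\epsilon)+\epsilon|t_j-t_1|\le L+\epsilon|t_j-t_1|,
\]
because $L\ge2\arccosh(\sqrt2/l)$.

The original arcs are graphs over the signed distance to the short geodesic. The difference between the values of $\theta$ on the $j$-th arc and the first changes by $t_j-t_1$ across the collar. Hence $|t_j-t_1|$ is at most one more than the number of crossings of these two arcs.

The crossings counted for different deep arcs are distinct, so there are at most $k^*(\gamma)\le k$ of them in total. We have thus built a representative of $\gamma$ with $\hat\sigma$-length at most $\sqrt{1+\epsilon^2}\,\ell_\sigma(\gamma)+\epsilon(k+n)$. By \eqref{eq:schwarz},
\begin{align*}
\ell_\rho(\gamma)&\le(1+\epsilon^2)\ell_\sigma(\gamma)+\sqrt2\,\epsilon\Big(k+\frac{\ell_\sigma(\gamma)}{\log2}\Big)\\
&\le\ell_\sigma(\gamma)+\epsilon\big(3.05\,\ell_\sigma(\gamma)+1.42\,k\big).
\end{align*}
Theorem \ref{thm:sharp} gives $m(\gamma)<3.53k$, and $3.05\cdot3.53+1.42<13$. So the last expression is at most $m(\gamma)+13\epsilon k$ once $\ell_\sigma(\gamma)$ is close enough to $m(\gamma)$. Together with Lemma \ref{lem:sys}, this proves the theorem.
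\end{proof}

\subsection{Questions and further remarks}

\begin{rem}
The argument of Section \ref{sec:large} with $1-\cos2\theta$ in place of $G$ gives the constant $\sqrt{8\pi}$ again. The gain comes from the relation $4a_2=9a_3$ at $\lambda=-12$, which reflects the fact that hyperbolic geodesics cannot form a square grid. We do not claim that $G$ is the best test function, or that the slope $2/3$ in Section \ref{sec:lower} is the best slope.
\end{rem}

\begin{ques}
What is the exact value of $c(S)$? Is $c(S)/\sqrt{|\chi|}$ the same for all closed surfaces?
\end{ques}

\begin{ques}
For which $g$ and $p$ is case (ii) of Theorem \ref{thm:sharp} realized in genus $g$ by a single closed curve whose regions have $p$ corners? Each such pair gives an exact value of $\overline m_k(S)$.
\end{ques}

\end{document}
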